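\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniformization of K\"ahler manifolds]{On the uniformization of nonnegatively curved K\"ahler manifolds with quadratic decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Chau and Tam. A complete noncompact K\"ahler manifold with bounded nonnegative bisectional curvature and average quadratic curvature decay is biholomorphic to $\C^n$, provided it has maximal volume growth or positive curvature operator. Starting from Shi's solution of the K\"ahler-Ricci flow and Cao's Harnack inequality, we obtain the biholomorphism from one linear equation, solved by a Neumann series. Soliton limits, Lyapunov regularity, injectivity radius estimates and polynomial normal forms are not needed.
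\end{abstract}

\maketitle

\section{Introduction}

A complete noncompact surface of positive curvature has the conformal type of the plane. Yau's uniformization conjecture asks for the same conclusion in every dimension: positive holomorphic bisectional curvature should force a complete noncompact K\"ahler manifold to be $\C^n$ as a complex manifold.

Early work assumed maximal volume growth and decay of the curvature. Mok-Siu-Yau \cite{MSY} obtained flatness when the decay is faster than quadratic, and Mok \cite{M} obtained an affine algebraic structure when it is quadratic. W.-X. Shi \cite{S2} approached the problem through the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\p}{\p t}g_{i\bar j}=-R_{i\bar j},\qquad g(0)=g,
\end{equation}
which Chen-Tang-Zhu \cite{CTZ} then used to treat complex dimension two. The subject of this paper is the theorem of Chau and Tam \cite{CT1} in arbitrary dimension. Throughout, manifolds are connected and $R$ is the scalar curvature.

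\begin{thm}[Chau-Tam]\label{main}
Let $(M^n,g)$ be a complete noncompact K\"ahler manifold whose holomorphic bisectional curvature is bounded and nonnegative. Consider the following conditions, in which $C_1,C_2$ are positive constants:
\begin{enumerate}
\item[(i)] there is $p\in M$ with $\Vol B(p,r)\ge C_1r^{2n}$ for every $r>0$;
\item[(ii)] $\displaystyle\frac1{\Vol B(x,r)}\int_{B(x,r)}R\le\frac{C_2}{1+r^2}$ for every $x\in M$ and $r>0$.
\end{enumerate}
If {\rm(ii)} holds, and either {\rm(i)} holds or the curvature operator is positive, then $M$ is biholomorphic to $\C^n$.
\end{thm}

Ni \cite{N} proved that (i) implies (ii) for such manifolds. As in \cite{CT1}, this gives:

\begin{cor}\label{maxvol}
Maximal volume growth and bounded nonnegative holomorphic bisectional curvature imply that a complete noncompact K\"ahler manifold is biholomorphic to $\C^n$.
\end{cor}

Our argument leads directly to a later result of Chau and Tam \cite{CT2}, from which Theorem \ref{main} follows by classical topology.

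\begin{thm}\label{cover}
If a complete noncompact K\"ahler manifold $(M^n,g)$ has bounded nonnegative holomorphic bisectional curvature and satisfies {\rm(ii)}, then its universal cover is biholomorphic to $\C^n$.
\end{thm}

We keep the framework of \cite{CT1}. The rescaled flow provides larger and larger holomorphic charts about a point, with contracting transition maps $F_k$. The task is to understand the linear maps $F_k'(0)$ and then to produce global coordinates. In \cite{CT1}, the first part is done by passing to expanding soliton limits and deducing Lyapunov regularity. The second is done by conjugating the $F_k$, degree by degree, to triangular polynomial automorphisms, following Rosay-Rudin \cite{RR} and Jonsson-Varolin \cite{JV}.

There are now several stronger results. Liu \cite{Liu} removed the curvature bound from Corollary \ref{maxvol}, using Gromov-Hausdorff limits and holomorphic functions of polynomial growth. Lee-Tam \cite{LT} reproved this by a reduction to \cite{CT1}. Bera-Verma \cite{BV} proved that uniformly attracting sequences of automorphisms have basins biholomorphic to $\C^n$. The preprint \cite{O} announces Yau's conjecture in full, and its last step again goes through polynomial automorphisms. We use none of these results.

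What is new here is the proof, in which both parts of the task become short.

For the first part, Cao's inequality says that $t\Ric$ is a nondecreasing Hermitian matrix when it is written in Uhlenbeck's moving frame \cite{H1}. Being bounded, it converges. In charts adapted to that frame, $F_k'(0)$ therefore converges to a diagonal matrix $\Lambda$. Monotonicity of the eigenvalues of $t\Ric$ is already in \cite{CT3}; we use the convergence of the matrix itself.

For the second part, we fix a generic number $\sigma>1$ close to $1$ and find a bounded sequence of holomorphic maps $P_k$ with
$$
P_k=\sigma\Lambda^{-1}P_{k+1}\circ F_k .
$$
The factor $\sigma$ removes all resonances, so a Neumann series solves this equation. The maps $(\sigma\Lambda^{-1})^kP_k$ patch together to a global map. Taking determinants shows that the $P_k$ degenerate far more slowly than the charts grow, and this gives both injectivity and surjectivity.

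The statement proved in the second part, Proposition \ref{basin}, is a version of Peters' theorem on perturbed basins \cite{P}, which Abate-Abbondandolo-Majer \cite{AAM} generalized. Their proofs solve linear difference equations one degree at a time in order to reach a triangular normal form, and \cite{AAM} allows slowly growing solutions. Our linear equation is solved by the classical Lyapunov-Perron formula. That functions of least growth should serve as coordinates is an idea found in \cite{Liu}, and Y. Shi \cite{YS} relates their degrees to the flow.

In \S2 we state the two theorems on the flow that we quote, both older than \cite{CT1}, and construct the charts. The convergence of $F_k'(0)$ is proved in \S3. The global coordinates and the proofs of the theorems are in \S4.

\section{The K\"ahler-Ricci flow}

We write $D(r)$ for the ball of radius $r$ about $0$ in $\C^n$ and $g_e$ for the Euclidean metric. The real tangent space, with its complex structure, is identified with $T^{1,0}M$. Norms of linear maps are operator norms.

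\begin{thm}[Shi \cite{S1,S2}; see also \cite{NT}]\label{shi}
Under the hypotheses of Theorem \ref{cover}, equation \eqref{krf} has a solution $g(t)$ on $M\times[0,\infty)$ with bounded curvature. Each $g(t)$ is a complete K\"ahler metric of nonnegative holomorphic bisectional curvature, and there are constants $K_m$ such that
$$
|\nabla^m\Rm|_{g(t)}\le K_m\,t^{-1-m/2}\qquad(m\ge0,\ t>0).
$$
\end{thm}

\begin{thm}[Cao \cite{C1,C2}]\label{cao}
Let $g(t)$, $t\ge0$, be a complete solution of \eqref{krf} with bounded nonnegative holomorphic bisectional curvature. Then for $t>0$ and $v\in T^{1,0}M$,
\begin{equation}\label{harnack}
\Big(\frac{\p R_{i\bar j}}{\p t}+g^{k\bar l}R_{i\bar l}R_{k\bar j}+\frac1tR_{i\bar j}\Big)v^i\overline{v^j}\ge0 .
\end{equation}
\end{thm}

From now on $g(t)$ is the solution in Theorem \ref{shi}. Put
$$
h(s)=t^{-1}g(t),\qquad t=e^{2s},\quad s\ge0 .
$$
Then $|\nabla^m\Rm|_{h(s)}\le K_m$ and
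\begin{equation}\label{nkrf}
\frac{\p h}{\p s}=-2h-2\Ric .
\end{equation}
Since $\Ric\ge0$, it follows that
\begin{equation}\label{shrink}
h(s+1)\le e^{-2}h(s).
\end{equation}

We need holomorphic charts of a definite size, but they need not be injective. Their construction is standard (compare \cite{TY,CT1}), and we include it.

\begin{lem}\label{chart}
Let $(M^n,h)$ be a complete K\"ahler manifold with $|\nabla^m\Rm|\le K_m$ for all $m\ge0$. There is $r>0$, depending only on $n$ and the $K_m$, with the following property. For every $p\in M$ and every complex linear isometry $E:\C^n\to T_pM$, there is a holomorphic map $\Phi:D(r)\to M$ with
$$
\Phi(0)=p,\qquad \Phi'(0)=E,\qquad \tfrac12g_e\le\Phi^*h\le2g_e .
$$
\end{lem}

\begin{proof}
All limits in this proof are taken as $r\to0$, at rates depending only on $n$ and the $K_m$. For small $r$, the map $\psi(z)=\exp_p(rEz)$ is an immersion of $D(4)$. Let $h_r$ and $J_r$ be the pullbacks of $r^{-2}h$ and of the complex structure. The usual estimates in normal coordinates \cite[\S4]{H2} give $h_r\to g_e$ in $C^\infty$. Since $J_r$ is $h_r$-parallel and is standard at $0$, it tends to the standard structure in $C^\infty$.

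Let $\p$ and $\dbar$ refer to $J_r$, and let $\omega_r$ be the K\"ahler form. For small $r$, the function $\chi=|z|^2$ is strictly plurisubharmonic. So is the exhaustion $(16-\chi)^{-1}$, and hence $(D(4),J_r)$ is Stein. Moreover $\Ric(\omega_r)+\sqrt{-1}\,\p\dbar\chi\ge c\,\omega_r$ for a fixed $c>0$. Under these conditions, H\"ormander's theorem \cite[Ch.~VIII, \S6]{D} gives functions $u_i$ with
$$
\dbar u_i=\dbar z_i,\qquad \int_{D(4)}|u_i|^2e^{-\chi}\le\frac1c\int_{D(4)}|\dbar z_i|^2e^{-\chi}.
$$
Since $\dbar z_i\to0$ in $C^\infty$, interior elliptic estimates give $u_i\to0$ in $C^1(D(3))$.

Thus $w=z-u$ is $J_r$-holomorphic and tends to the identity in $C^1(D(3))$. Its differential at $0$ is complex linear. After replacing $w$ by $w'(0)^{-1}(w-w(0))$, we have in addition $w(0)=0$ and $w'(0)=I$. For small $r$, $w$ maps $D(3)$ diffeomorphically onto a set containing $D(1)$, and $\Phi(z)=\psi(w^{-1}(z/r))$ has the required properties.
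\end{proof}

\begin{cor}\label{transition}
Fix $p\in M$. For each integer $k\ge0$, let $E(k):\C^n\to(T_pM,h(k))$ be a complex linear isometry, and let $\Phi_k:D(r)\to M$ be given by Lemma \ref{chart} for $h(k)$ and $E(k)$, with $r$ independent of $k$. Then there are holomorphic maps $F_k:D(r)\to D(r)$ with
$$
\Phi_{k+1}\circ F_k=\Phi_k,\qquad |F_k(z)|\le\frac2e|z|,\qquad F_k'(0)=E(k+1)^{-1}E(k).
$$
\end{cor}

\begin{proof}
Let $z\in D(r)$. By \eqref{shrink}, the path $\tau\mapsto\Phi_k(\tau z)$, $0\le\tau\le1$, has $h(k+1)$-length at most $\sqrt2|z|/e$. Lift it through the local biholomorphism $\Phi_{k+1}$, starting at $0$. Every partial lift has Euclidean length at most $2|z|/e<r$, so it stays in a fixed compact subset of $D(r)$. The whole path therefore lifts, and we let $F_k(z)$ be the endpoint.

Lifts through a local homeomorphism depend continuously on the path, so $F_k$ is continuous. The identity $\Phi_{k+1}\circ F_k=\Phi_k$ then shows that $F_k$ is holomorphic, and gives $F_k'(0)$.
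\end{proof}

\section{Asymptotic behavior of the K\"ahler-Ricci flow}

We now choose the frames $E(k)$. The point $p$ remains fixed.

\begin{prop}\label{limit}
There are complex linear isometries $E(s):\C^n\to(T_pM,h(s))$ such that
$$
\lim_{k\to\infty}E(k+1)^{-1}E(k)=\Lambda=\diag(\lambda_1,\dots,\lambda_n),\qquad 0<\lambda_i\le e^{-1}.
$$
\end{prop}

\begin{proof}
Let $Q(s)$ be the Ricci endomorphism of $h(s)$ at $p$. Starting from any complex linear isometry $E(0)$, solve
$$
\frac{dE}{ds}=(I+Q)E .
$$
Fix $\xi\in\C^n$ and put $v(s)=E(s)\xi$. By \eqref{nkrf}, $|v|_{h(s)}$ is constant. So $E(s)$ is an isometry, and $A=E^{-1}QE$ is a nonnegative Hermitian matrix, bounded uniformly in $s$.

We have $\langle A\xi,\xi\rangle=R_{i\bar j}v^i\overline{v^j}$, where $R_{i\bar j}$ is the common Ricci tensor of $h(s)$ and $g(t)$. Since $\p_s=2t\,\p_t$ and $h^{k\bar l}=tg^{k\bar l}$,
$$
\frac d{ds}\langle A\xi,\xi\rangle
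=\Big(2t\frac{\p R_{i\bar j}}{\p t}+2R_{i\bar j}+2t\,g^{k\bar l}R_{i\bar l}R_{k\bar j}\Big)v^i\overline{v^j}.
$$
This is nonnegative by \eqref{harnack}. Hence $A(s)$ increases to a limit $A_\infty\ge0$. After multiplying $E$ on the right by a constant unitary matrix, we may assume that $A_\infty$ is diagonal.

Finally, $Y_k(\tau)=E(k+\tau)^{-1}E(k)$ satisfies
$$
\frac{dY_k}{d\tau}=-\big(I+A(k+\tau)\big)Y_k,\qquad Y_k(0)=I .
$$
The coefficients converge uniformly on $[0,1]$ as $k\to\infty$. Thus $Y_k(1)$ converges to $\Lambda=\exp(-I-A_\infty)$.
\end{proof}

\section{Uniformization}

Fix $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ with $0<\lambda_i<\frac12$. By an \emph{$\eta$-chain} on a complex manifold $X^n$ we mean a sequence of holomorphic embeddings $\varphi_k:D(\rho)\to X$, $k\ge0$, whose images increase and cover $X$, and whose transition maps $F_k=\varphi_{k+1}^{-1}\circ\varphi_k$ satisfy
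\begin{equation}\label{chain}
F_k(0)=0,\qquad \|F_k'(z)-\Lambda\|\le\eta\quad\text{for all }z\in D(\rho).
\end{equation}
Condition \eqref{chain} is invariant under dilation of the ball. In studying a given chain we therefore take $\rho=1$, and we write $D=D(1)$.

Choose $\sigma>1$ such that
\begin{equation}\label{sigma}
\sigma^{2n+2}<2,\qquad \sigma\lambda^\alpha\ne\lambda_i\quad\text{for all $i$ and all multi-indices $\alpha$},
\end{equation}
where $\lambda^\alpha=\lambda_1^{\alpha_1}\cdots\lambda_n^{\alpha_n}$. The second condition excludes only countably many values. By \eqref{chain} we have $|F_k(z)-\Lambda z|\le\eta|z|$. We always take $\eta$ so small that \eqref{chain} implies
\begin{equation}\label{small}
|F_k(z)|\le\tfrac12|z|,\qquad |\det F_k'(0)|\le\sigma\det\Lambda .
\end{equation}

\begin{lem}\label{solve}
If $\eta$ is small enough, depending only on $\Lambda$ and $\sigma$, then for every $\eta$-chain there are holomorphic maps $P_k:D\to\C^n$, bounded in $L^2(D)$ uniformly in $k$, such that $P_k(0)=0$, $P_0'(0)$ is invertible, and
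\begin{equation}\label{key}
P_k=\sigma\Lambda^{-1}P_{k+1}\circ F_k\qquad(k\ge0).
\end{equation}
\end{lem}

\begin{proof}
In this proof, constants $C$ depend only on $\Lambda$ and $\sigma$. Let $H$ be the Hilbert space of square integrable holomorphic maps $u:D\to\C^n$ with $u(0)=0$. Define operators on $H$ by
$$
Tu=\sigma\Lambda^{-1}u\circ\Lambda,\qquad T_ku=\sigma\Lambda^{-1}u\circ F_k .
$$
For $z\in D$, the points $F_k(z)$ and $\Lambda z$ lie in $D(\frac12)$ and are at most $\eta$ apart. On $D(\frac12)$ the Cauchy estimates give $\|u'\|\le C\|u\|_H$. Hence
\begin{equation}\label{close}
\|T_k-T\|\le C\eta .
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. The maps $z^\alpha e_i$, $|\alpha|\ge1$, form an orthogonal basis of $H$. They are eigenvectors of $T$, with eigenvalues $\sigma\lambda^\alpha/\lambda_i$. These numbers are positive, tend to $0$ as $|\alpha|\to\infty$, and differ from $1$ by \eqref{sigma}. So there are a $T$-invariant orthogonal splitting $H=H^-\oplus H^+$ and a number $q<1$ with
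$$
\|T|_{H^-}\|\le q,\qquad \|(T|_{H^+})^{-1}\|\le q .
$$

Let $\ell^\infty(H)$ be the Banach space of bounded sequences $w=(w_k)_{k\ge0}$ in $H$, and write $w_k=w_k^-+w_k^+$. Define operators on this space by
$$
(Sw)_k=\sum_{j\ge k}T^{j-k}w_j^--\sum_{0\le j<k}T^{j-k}w_j^+,\qquad
(Kw)_k=(T_k-T)w_{k+1}.
$$
Then $\|S\|\le2/(1-q)$, and the sums telescope to give
\begin{equation}\label{inverse}
(Sw)_k-T(Sw)_{k+1}=w_k .
\end{equation}
By \eqref{close}, $\|SK\|\le C\eta\le\frac12$ when $\eta$ is small.

The identity map $\id\in H$ satisfies $T\id=\sigma\id$. Hence the bounded sequence $U_k=\sigma^{-k}\id$ satisfies $U_k=TU_{k+1}$. Put
$$
P=\sum_{m\ge0}(SK)^mU\in\ell^\infty(H).
$$
Then $P=U+SKP$, so \eqref{inverse} gives $P_k-TP_{k+1}=(T_k-T)P_{k+1}$. This is \eqref{key}. Moreover $\|P_0-\id\|_H\le\|P-U\|\le C\eta$. Thus $\|P_0'(0)-I\|\le C\eta$, and $P_0'(0)$ is invertible when $\eta$ is small.
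\end{proof}

\begin{prop}\label{basin}
There is $\eta>0$, depending only on $\Lambda$, such that every complex manifold $X^n$ with an $\eta$-chain is biholomorphic to $\C^n$.
\end{prop}

\begin{proof}
Take $\eta$ and $P_k$ from Lemma \ref{solve}. By \eqref{key}, the formulas
\begin{equation}\label{f}
f\circ\varphi_k=(\sigma\Lambda^{-1})^kP_k
\end{equation}
are consistent and define a holomorphic map $f:X\to\C^n$. Below, $C,c,c'$ are positive constants independent of $k$.

Put $L_k=P_k'(0)$ and $\gamma=\sigma^{-n-1}$. By \eqref{sigma}, $\frac12<\gamma^2<\gamma<1$. Differentiating \eqref{key} gives $L_k=\sigma\Lambda^{-1}L_{k+1}F_k'(0)$. By \eqref{small}, $|\det L_k|\le\sigma^{n+1}|\det L_{k+1}|$, and therefore
$$
|\det L_k|\ge\gamma^k|\det L_0|>0 .
$$
The $L^2$ bound on $P_k$ gives $\|L_k\|\le C$, and $\|P_k'(z)-L_k\|\le C|z|$ on $D(\frac12)$. By Cramer's rule, $\|L_k^{-1}\|\le C\gamma^{-k}$. Hence for some $c<\frac12$,
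$$
\|L_k^{-1}P_k'(z)-I\|\le\tfrac12\qquad\text{when }|z|\le c\gamma^k .
$$
On this ball, $L_k^{-1}P_k$ is the identity plus a $\frac12$-Lipschitz map vanishing at $0$. So it is injective there, and by the contraction principle its image contains $D(\frac c2\gamma^k)$. Using the bound on $L_k^{-1}$ once more, we conclude:
\begin{enumerate}
\item[(a)] $P_k$ is injective, with invertible differential, on $D(c\gamma^k)$;
\item[(b)] $P_k(D)\supset D(c'\gamma^{2k})$.
\end{enumerate}

Fix $j$. For $k\ge j$, \eqref{small} gives $\varphi_j(D)\subset\varphi_k(D(2^{j-k}))$. Since $\gamma>\frac12$, we have $2^{j-k}<c\gamma^k$ for large $k$. By (a) and \eqref{f}, $f$ is injective with invertible differential on $\varphi_j(D)$. These sets increase to $X$, so the same is true on $X$.

Since $|\sigma\Lambda^{-1}v|\ge2|v|$ for all $v$, (b) and \eqref{f} give
$$
f(X)\supset D\big(c'(2\gamma^2)^k\big)\qquad\text{for all }k .
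$$
As $2\gamma^2>1$, $f$ is onto $\C^n$.
\end{proof}

\begin{rem}
For $\sigma=1$, equation \eqref{key} would ask for a bounded linearization of the $F_k$, which resonances $\lambda^\alpha=\lambda_i$ can prevent. This is the usual reason for introducing normal forms. With $\sigma>1$ the maps $P_k$ may degenerate, and (a) and (b) show that this does no harm.
\end{rem}

We now return to the flow.

\begin{proof}[Proof of Theorem \ref{cover}]
Take $E(k)$ and $\Lambda$ from Proposition \ref{limit}, and $\Phi_k$, $F_k$ from Corollary \ref{transition}. Since $\lambda_i\le e^{-1}<\frac12$, Proposition \ref{basin} provides a number $\eta$, which we may take smaller than $\min_i\lambda_i$.

We have $F_k'(0)\to\Lambda$. The $F_k$ map $D(r)$ into itself, so their second derivatives are bounded on $D(r/2)$ uniformly in $k$. Hence there are $k_0$ and $0<\rho<r$ such that
$$
\|F_k'(z)-\Lambda\|\le\eta\qquad(z\in D(\rho),\ k\ge k_0).
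$$
For these $k$, $|F_k(z)-F_k(w)|\ge(\min_i\lambda_i-\eta)|z-w|$ on $D(\rho)$. So $F_k$ embeds $D(\rho)$ as an open subset of itself.

Let $X$ be the increasing union of copies of $D(\rho)$, one for each $k\ge k_0$, in which the $k$th copy is included in the next by $F_k$. This is the abstract basin of Forn{\ae}ss-Stens{\o}nes \cite{FS}. Up to a shift of the index, the inclusions $\varphi_k:D(\rho)\to X$ form an $\eta$-chain. By Proposition \ref{basin}, $X$ is biholomorphic to $\C^n$.

Since $\Phi_{k+1}\circ F_k=\Phi_k$, the formulas $\pi\circ\varphi_k=\Phi_k$ define a local biholomorphism $\pi:X\to M$. We claim that $\pi^*h(0)$ is complete. Let $o=\varphi_k(0)$, which does not depend on $k$. By \eqref{shrink}, a path from $o$ of $\pi^*h(0)$-length at most $\ell$ has $\pi^*h(k)$-length at most $e^{-k}\ell$. On the other hand $\Phi_k^*h(k)\ge\frac12g_e$, so a path from $o$ which leaves the compact set $\varphi_k(\overline{D(\rho/2)})$ has $\pi^*h(k)$-length at least $\rho/4$. For large $k$ this compact set therefore contains the $\pi^*h(0)$-ball of radius $\ell$ about $o$. This proves the claim.

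A local isometry from a complete Riemannian manifold to a connected one is a covering map. So $\pi$ is the universal covering of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cover}, it is enough to show that $M$ is simply connected.

Suppose that the curvature operator is positive, which for a K\"ahler metric means positive on real $(1,1)$-forms. A nonzero bivector $v\wedge w$ has nonzero $(1,1)$-part, because
$$
\langle v\wedge w+Jv\wedge Jw,\ v\wedge w\rangle=|v\wedge w|^2+\langle Jv,w\rangle^2 .
$$
So the sectional curvature is positive. By Gromoll-Meyer \cite{GM}, a complete noncompact manifold of positive sectional curvature is diffeomorphic to Euclidean space.

Suppose instead that (i) holds. Then $\pi_1(M)$ is finite \cite{An,Li}, for the following reason. Give the universal cover the metric lifted from $g$, and let $\tilde p$ lie over $p$. The part of $B(\tilde p,r)$ in the open Dirichlet domain of $\tilde p$ has volume $\Vol B(p,r)$. Its translates under $N$ distinct deck transformations are disjoint, and they lie in $B(\tilde p,r+d)$ for some $d$ independent of $r$. Since $\Ric\ge0$, Bishop's inequality gives
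$$
NC_1r^{2n}\le\omega_{2n}(r+d)^{2n},
$$
where $\omega_{2n}$ is the volume of the Euclidean unit ball. Letting $r\to\infty$, we get $N\le\omega_{2n}/C_1$.

If the finite group $\pi_1(M)$ were nontrivial, it would contain a cyclic group $G\ne1$. The manifold $\C^n/G$ would then be a finite dimensional $K(G,1)$. This is impossible, because $H_j(G;\mathbb Z)\ne0$ for every odd $j$. So $M$ is simply connected in this case as well.
\end{proof}

\end{document}
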